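\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\tG}{\widetilde\Gamma}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\mov}{mov}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Stab}{Stab}

\title{On Counting Independent Sets in Irregular Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sah, Sawhney, Stoner and Zhao determined the best upper bound on the number of independent sets of a graph that is a product, over the edges, of a function of the degrees. For regular uniform hypergraphs, the sharp bound conjectured by Balogh, Bollob\'as and Narayanan was recently proved by Chang, Fang, Gao and Yang. We show that the irregular problem for hypergraphs has no comparable solution. For every fixed \(r\geq3\), no algorithm decides whether a given product of degree-dependent edge weights bounds the number of weak independent sets in \(r\)-uniform hypergraphs. In particular, there is no best bound of this form, and the smallest counterexample to a false bound can be uncomputably large. The proof uses divisibility of degrees to force extremal hypergraphs to encode covering spaces, and a cluster expansion to count the short cycles of the cover. The source of undecidability is the work of Bowen, Chapman, Lubotzky and Vidick on the Aldous--Lyons conjecture.
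\end{abstract}

\maketitle

\section{Introduction}
A set of vertices of a graph \(G\) is independent if it spans no edge. We write \(i(G)\) for the number of such sets and \(v(G)\) for the number of vertices. How large can \(i(G)\) be when the degrees are prescribed? For \(d\)-regular graphs the answer is \(i(G)\leq i(K_{d,d})^{v(G)/(2d)}\), as shown by Kahn \cite{Kahn} in the bipartite case and by Zhao \cite{Zhao} in general. Kahn conjectured an extension to arbitrary degrees, which was proved by Sah, Sawhney, Stoner and Zhao \cite{SSSZ}: every graph without isolated vertices satisfies
\begin{equation}\label{eq:sssz}
    i(G)\leq\prod_{uv\in E(G)}\big(2^{d_u}+2^{d_v}-1\big)^{1/(d_ud_v)}.
\end{equation}
No factor can be decreased, because equality holds for all complete bipartite graphs.

We consider the same question for \(r\)-uniform hypergraphs, or \(r\)-graphs. They are finite and simple unless stated otherwise. A set is (weakly) independent if it contains no edge, and \(i(G)\) again counts the independent sets.

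The regular case is now settled. Let \(H_{r,d}\) be obtained from \(K_{d,d}\) by replacing each vertex on one side with \(r-1\) vertices. Balogh, Bollob\'as and Narayanan \cite{BBN} conjectured that every \(d\)-regular \(r\)-graph satisfies
\begin{equation}\label{eq:bbn}
    i(G)\leq i(H_{r,d})^{v(G)/(rd)},
\end{equation}
and proved this for quasi-bipartite hypergraphs. Following work of Cohen, Perkins, Sarantis and Tetali \cite{CPST} on linear hypergraphs, Sarantis, Tetali and Zheng \cite{STZ} proved \eqref{eq:bbn} asymptotically under a codegree condition, and exactly for \(d=2\) when \(r\) is odd or \(r=4\). Chang, Fang, Gao and Yang \cite{CFGY} then proved it in full. Their argument uses \eqref{eq:sssz} in weighted form and passes through irregular hypergraphs. What remains is the analogue of \eqref{eq:sssz} itself.

\subsection*{Degree tables}
The \emph{type} \(\tau(e)\) of an edge is the multiset of the degrees of its \(r\) vertices. A \emph{table} is a finite set \(\cD\) of types with a weight function \(w\colon\cD\to\mathbb Q_{>0}\). It is \emph{valid} if
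\begin{equation}\label{eq:valid}
    i(G)\leq\prod_{e\in E(G)}w(\tau(e))
\end{equation}
for every \(r\)-graph \(G\) that has no isolated vertices and has all its edge types in \(\cD\).

\begin{problem}\label{prob}
Determine the valid tables for \(r\)-graphs.
\end{problem}

For \(r=2\), inequality \eqref{eq:sssz} says that a table is valid if and only if \(w(\{a,b\})^{ab}\geq2^a+2^b-1\) for each of its types. For every \(r\), inequality \eqref{eq:bbn} says that a table with the single type \(\{d,\ldots,d\}\) is valid if and only if its weight is at least \(i(H_{r,d})^{1/d^2}\). In both cases it is enough to test one small hypergraph for each type.

\subsection*{Our results}
We prove that Problem~\ref{prob} is unsolvable in every uniformity other than that of graphs.

\begin{theorem}\label{thm:main}
Fix \(r\geq3\). There is no algorithm that decides whether a given table for \(r\)-graphs is valid. This remains true for tables whose restriction to each single type is valid.
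\end{theorem}

Thus, for fixed \(r\geq2\), validity is decidable if and only if \(r=2\). The theorem also excludes several weaker analogues of \eqref{eq:sssz}.

\begin{corollary}\label{cor:main}
Fix \(r\geq3\).
\begin{enumerate}[(i)]
\item There is no function \(w_0\) on types, computable or not, such that a table is valid exactly when \(w\geq w_0\) on \(\cD\).
\item For every computable function \(f\), some table \((\cD,w)\) is invalid although \eqref{eq:valid} holds for all \(r\)-graphs with types in \(\cD\) and at most \(f(\cD,w)\) vertices.
\item If ZFC is consistent, then some valid table cannot be proved valid in ZFC.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, some table is invalid although each of its single-type restrictions is valid. This gives (i). If (ii) failed, a finite search would decide validity. If (iii) failed, we could decide validity by searching simultaneously for a proof and for a counterexample.
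\end{proof}

The closest undecidability results known to us concern homomorphism densities, by Hatami and Norin \cite{HN}; local statistics of bounded-degree graphs, by Cs\'oka \cite{Csoka}; and hypergraph Tur\'an problems, by Li and Liu \cite{LL}. In those problems the input specifies subgraphs to be counted or forbidden. A table specifies only degrees and weights, and the quantity being counted is always \(i(G)\). We must therefore make the maximization of \(i(G)\) create the structure that carries the computation.

In our tables each edge contains one vertex of very large degree, which we call its hub. A random independent set contains a given hub with very small probability, roughly \(\eps\). Up to terms that the weights can cancel, \(\log i(G)\) is then a series in \(\eps\). The first-order term decides the link of each hub. We choose the degrees so that, for reasons of divisibility, an optimal link leaves some vertices short of their full degree, and these must be shared with other links. The shared vertices join the hubs into a cover of a prescribed hypergraph \(\Gamma\). All covers have the same low-order terms, and the first terms that distinguish them count short cycles. Optimizing these counts is impossible by the theorem of Bowen, Chapman, Lubotzky and Vidick \cite{BCLV} and Bowen, Chapman and Vidick \cite{BCV}. Besides that theorem, we use only H\"older's inequality and the cluster expansion.

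Section~\ref{sec:covers} sets up the problem about covers. Section~\ref{sec:hubs} converts it into a table, given links with certain properties. We construct these links for \(r\geq4\) in Section~\ref{sec:four}, and for \(r=3\) in Section~\ref{sec:three}. Logarithms are natural.

\section{The covering method: counting short cycles}\label{sec:covers}

\subsection{Fixed points of words}
Let \(S\) be a finite set. An \emph{action} is an action of the free group on \(S\) on a nonempty finite set \(\Omega\). For a word \(u\), let \(\fix(u)\) be the fraction of \(\Omega\) fixed by \(u\), and put \(\mov(u)=1-\fix(u)\).

A \emph{subgroup test} is a rational probability distribution on finitely many pairs \((U,D)\), where \(U\) is a finite subset of the free group and \(D\colon2^U\to\{0,1\}\). Its value at an action is the mean of \(D(\Stab(x)\cap U)\) over a random pair and a uniform \(x\in\Omega\). Its \emph{sofic value} is the supremum of this over all actions.

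\begin{theorem}[\cite{BCLV,BCV}]\label{thm:sofic}
No algorithm, given a subgroup test and a positive rational number, approximates the sofic value to within that number.
\end{theorem}

Call an action \emph{deranged} if no generator has a fixed point. An \emph{instance} consists of a set \(S\), an integer \(\nu\), and \(\ell\geq1\) cyclically reduced words \(u_1,\ldots,u_\ell\), each of length at least two, which together use every generator. Let \(\val\) be the supremum of \(\sum_i\fix(u_i)\) over deranged actions. The instance is \emph{high} if \(\val\geq\nu+1\) and \emph{low} if \(\val\leq\nu-1\).

\begin{lemma}\label{lem:words}
No algorithm halts on all instances, accepts the high ones and rejects the low ones.
\end{lemma}

\begin{proof}
To \emph{double} an action is to let it act on \(\Omega\times\{0,1\}\) through the first coordinate. The \emph{flip over} \(A\subseteq\Omega\) exchanges \((x,0)\) and \((x,1)\) for each \(x\in A\). Put
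\[
    \ov(u,v)=\mov(u)+\mov(v)-\mov(uv).
\]
This is at least the fraction of points moved by both \(u\) and \(v\), and it vanishes if there are no such points.

The value of a subgroup test at an action is a nonnegative rational combination of probabilities \(\mathbb P(\Stab(x)\cap U=V)\). For each term introduce new generators \(y\) and \(z_u\), \(u\in U\setminus V\), and consider
\[
    \mov(y)-\sum_{u\in V}\ov(y,u)-\sum_{u\in U\setminus V}\big(\ov(y,z_u)+\fix(uz_u)\big).
\]
This is at most \(\mathbb P(\Stab(x)\cap U=V)\). Indeed, a point with \(\Stab(x)\cap U\neq V\) is moved by some \(u\in V\) or fixed by some \(u\in U\setminus V\), and in the latter case it is moved by \(z_u\) or fixed by \(uz_u\). Equality holds on the doubled action if \(y\) is the flip over \(\{x:\Stab(x)\cap U=V\}\) and \(z_u\) is the flip over the fixed points of \(u\). Hence the sofic value is the supremum of a rational linear combination of numbers \(\fix(u)\). After scaling and repeating words, we may take the coefficients to be \(\pm1\).

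Replace every generator by a product of two new ones, and every term \(-\fix(u)\) by \(\fix(v^{-1}u)-1\) with a new generator \(v\). Now restrict to deranged actions. The supremum does not increase, since \(\fix(v^{-1}u)\leq1-\fix(u)\) when \(v\) has no fixed point. Nor does it decrease. On a doubled action, with \(\varphi\) the flip over \(\Omega\), each old generator \(s\) is the product of the derangements \(s\varphi\) and \(\varphi\). We can take \(v\) to agree with \(\varphi\) on the fixed points of \(u\) and with \(u\) elsewhere.

Reduce the words cyclically. Words of length zero or one contribute constants and can be discarded, as can unused generators. Either no word remains and the sofic value is known, or it is an explicit affine function of \(\val\). Repeating each word \(M\) times multiplies \(\val\) by \(M\). An algorithm as in the statement would then accept \(\nu=-1\) and reject \(\nu=M\ell+1\), so it would accept some \(\nu\) and reject \(\nu+1\). This gives \(\nu-1<M\val<\nu+2\). As \(M\) is arbitrary, we contradict Theorem~\ref{thm:sofic}.
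\end{proof}

\subsection{The base hypergraph}
Fix an instance. We first define a graph \(\Gamma_0\). Take a vertex \(o\) and, for every \(s\in S\), a four-cycle \(o\,s'\,s^*\,s''\), called a \emph{petal}. Each word \(u_i\) traces a closed walk \(v_1\ldots v_h\) on the petals, where \(h=4|u_i|\geq8\). This walk does not backtrack, even cyclically. We attach a disc to it by adding cycles \(c_1\ldots c_h\) and \(c'_1\ldots c'_h\), a vertex \(c\), the edges \(v_jc_j\) and \(c_jc'_j\) for all \(j\), and the edges \(cc'_j\) for even \(j\). The \emph{faces} of the disc are the cycles
\[
    v_jv_{j+1}c_{j+1}c_j,\qquad c_jc_{j+1}c'_{j+1}c'_j,\qquad cc'_jc'_{j+1}c'_{j+2}\quad(j\text{ even in the last case}).
\]
Those containing \(c\) are \emph{central}. The graph \(\Gamma_0\) is bipartite, and its only four-cycles are the petals and faces. The one other candidate is \(v_jc_jc_{j+1}c_{j+2}\) with \(v_j=v_{j+2}\), which would require backtracking.

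We now build a connected linear hypergraph \(\Gamma\), whose vertices we call \emph{points} and whose edges we call \emph{lines}. Replace each path \(s's^*s''\) by a \emph{junction}, consisting of the lines
\[
    \{s',y'_s\},\quad\{y'_s,y_s\},\quad\{y_s,s^*,z_s\},\quad\{z_s,z'_s\},\quad\{z'_s,s''\}.
\]
Replace every other edge of \(\Gamma_0\) by a path of three lines of size two.

A \emph{cycle} of \(\Gamma\) is a cycle of its incidence graph, and its \emph{length} is its number of lines. Contracting the incidence between each \(s^*\) and its line of size three turns the incidence graph into a subdivision of \(\Gamma_0\). A cycle of \(\Gamma\) therefore gives a closed trail of \(\Gamma_0\). Each edge of the trail accounts for three lines, except that a direct passage from \(s'\) to \(s''\) uses five lines for two edges. A trail with at least six edges thus needs at least \(15\) lines. So the cycles of length at most \(12\) are the petals, of length \(11\), and the faces, of length \(12\).

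A \emph{cover} \(\tG\) of degree \(N\) is a hypergraph whose incidence graph is an \(N\)-fold cover of that of \(\Gamma\). For a cycle \(C\) of \(\Gamma\), let \(\fix(C)\) be the fraction of its \(N\) lifts that are closed. Put \(\Lambda=\sum_i|u_i|\).

\begin{lemma}\label{lem:discs}
Every cover satisfies
\[
    \sum_{C\text{ face}}(1-\fix(C))+\Lambda\sum_{C\text{ petal}}\fix(C)\geq\ell-\val.
\]
Conversely, for every deranged action there is a cover in which no petal has a closed lift, all lifts of noncentral faces are closed, and \(\sum_{C\text{ face}}(1-\fix(C))=\ell-\sum_i\fix(u_i)\).
\end{lemma}

\begin{proof}
Covers of \(\Gamma\) correspond to covers of \(\Gamma_0\). The monodromies of the petals define an action on the fibre over \(o\). The permutation \(u_i\) is a product of conjugates of the monodromies of the faces of its disc, each used once. Hence \(\mov(u_i)\) is at most the sum of \(1-\fix(C)\) over these faces. Double the action, and make each generator act as the flip on its fixed points. The result is deranged, and \(\fix(u_i)\) changes by at most \(|u_i|\sum_s\fix(s)\). This proves the inequality.

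For the converse, put permutations on the edges of the petals that realize the action. In each disc, copy the permutation on \(v_jv_{j+1}\) to \(c_jc_{j+1}\) and \(c'_jc'_{j+1}\), and put the identity on \(v_jc_j\) and \(c_jc'_j\). Choose the permutations on the edges at \(c\) in turn, so that every central face but the last has trivial monodromy. The monodromy of the last is conjugate to \(u_i^{\pm1}\).
\end{proof}

\subsection{The free energy of a cover}
From now on \(K\) is a large integer, chosen after all other data, and
\[
    \eps=2^{-K^2}.
\]
We write \(X\preceq Y\), or \(Y\succeq X\), for \(X\leq2^{O(K)}Y\). Asymptotic notation refers to \(K\to\infty\), and constants may depend on everything chosen before \(K\). Each constant below is explicit or is a minimum over an explicit finite list. Hence a sufficiently large \(K\) can be computed from the instance.

We use the cluster expansion in the following form. Consider finitely many \emph{polymers}, each with a real weight, a positive integer \emph{order}, and a nonempty \emph{support} of size at most \(B\) times its order. Let \(Z\) be the sum, over families of polymers with pairwise disjoint supports, of the product of their weights. A \emph{cluster} is a multiset of polymers whose supports have a connected intersection graph. Its order is the sum of their orders. Its weight is the product of their weights times a coefficient depending only on this graph and the multiplicities. The coefficient is \(1\) for one polymer, \(-1\) for two different polymers, and \(-1/2\) for one polymer taken twice.

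\begin{lemma}[Koteck\'y--Preiss \cite{KP}; see also {\cite[Chapter 5]{FV}}]\label{lem:kp}
Suppose that, for each site and each \(j\), the polymers of order \(j\) whose supports contain that site have total absolute weight at most \(\zeta^j\), where \(2eB\zeta\leq1\). Then \(\log Z\) is the sum of the weights of all clusters. The clusters of order at least \(j\) containing a given site have total absolute weight at most \((2eB\zeta)^j\).
\end{lemma}

This is the usual criterion with size function \(|\mathrm{support}|/B\), applied after multiplying each weight by \((2eB\zeta)^{-\mathrm{order}}\).

A \emph{network} assigns an integer \(1\leq k_p\leq K\) to each point \(p\) of \(\Gamma\), and a function \(g_L\colon\{0,1\}^L\to\mathbb R\) with \(0\leq g_L\preceq\eps\) to each line \(L\). Give each lift of \(p\) an independent Bernoulli variable \(\xi_p\) of mean \(2^{-k_p}\), and put
\[
    Z(\tG)=\E\prod_{L\in E(\tG)}\big(1+g_L(\xi)\big),
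\]
where a lifted line uses the function of its projection. Let \(\chi_p\) be \(\xi_p\) normalized to mean zero and variance one. The \emph{coupling} of two points of \(L\) is \(J_L(p,p')=\E[g_L\chi_p\chi_{p'}]\). For a cycle \(C\), let \(W(C)\) be the product, over its lines, of the coupling of the two adjacent points of \(C\).

The next lemma is a truncated loop expansion, in the spirit of Chertkov and Chernyak \cite{CC}.

\begin{lemma}\label{lem:loops}
One can compute a number \(\Theta_0\), with \(|\Theta_0-\sum_L\E g_L|\preceq\eps^2\), such that every cover of degree \(N\) satisfies
\[
    \bigg|\frac{\log Z(\tG)}N-\Theta_0-\sum_{C\text{ petal or face}}W(C)\fix(C)\bigg|
    \preceq\eps^{13}+\eps^{12}\sum_{C\text{ petal}}\fix(C).
\]
\end{lemma}

\begin{proof}
Write \(g_L=\sum_{Q\subseteq L}\widehat g_L(Q)\prod_{p\in Q}\chi_p\) and expand \(Z(\tG)\). A term chooses some lines and a subset \(Q\) of each, and so is a subgraph of the incidence graph. Its expectation factors over the components. We take the connected subgraphs as polymers, with order the number of lines, support the set of points and lines, and weight \(\prod_L\widehat g_L(Q)\prod_p\E\chi_p^{\deg p}\). Since \(\E\chi_p=0\), we keep only polymers in which every point has degree at least two. As \(|\chi_p|\leq2^{K/2}\), Lemma~\ref{lem:kp} applies with \(B=4\) and \(\zeta\preceq\eps\). Clusters of order at least \(13\) contribute \(\preceq N\eps^{13}\).

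Consider a cluster of order at most \(12\), and let \(U\) be the union of its polymers. A cycle of \(\tG\) of length at most \(12\) projects to a non-backtracking closed walk that is too short to split into two cycles. It is therefore a closed lift of a petal or face. Suppose that \(U\) contains such a cycle \(C\). If the order equals the length of \(C\), then the cluster uses each line of \(C\) once and no other line. No point lies on two of these lines except as prescribed by \(C\), for this would give a cycle of length less than \(11\). The degree condition then forces the cluster to be the single polymer \(C\), of weight \(W(C)\). Otherwise \(C\) is a petal and the order is \(12\). Such clusters contribute \(\preceq\eps^{12}\) for each closed petal.

It remains to sum over clusters for which \(U\) is a tree. A \emph{pattern} is a finite tree with a locally injective map to the incidence graph of \(\Gamma\), together with a cluster of order at most \(12\) whose union is that tree. A symmetry of a pattern preserves points and lines, so it fixes a vertex of the tree, and is then trivial by local injectivity. Each pattern has exactly \(N\) lifts to \(\tG\), and the injective lifts correspond bijectively to the clusters under consideration. Let \(\Theta_0\) be the total weight of all patterns. This is a finite sum whose part of order one is \(\sum_L\E g_L\).

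If a lift is not injective, some path in the tree maps onto a cycle \(C\), with its two ends identified. The tree then has more lines than \(C\). This is clear if the ends are lines, and follows from the degree condition if they are points. So \(C\) is a petal and the order is \(12\). These lifts also contribute \(\preceq\eps^{12}\) for each closed petal.
\end{proof}

Put \(\eta=1/(10\ell)\). A network is \emph{calibrated} if, for some specified number \(W_0\) with \(\eps^{12}\preceq W_0\preceq\eps^{12}\), the following hold:
\begin{enumerate}[(W1)]
\item \(-W(C)\succeq\eps^{11}\) for every petal;
\item \(W(C)\geq(1-\eta)W_0\) for every face, and \(W(C)\leq(1+\eta)W_0\) for every central face.
\end{enumerate}
The lines of size three make these signs possible. With lines of size two only, the sign of \(W(C)\) would be a product of signs attached to lines. A double cover would then close all positive cycles and open all negative ones, as in Zhao's bipartite swapping argument \cite{Zhao}.

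\begin{proposition}\label{prop:covers}
For a calibrated network and large \(K\), one can compute \(\Theta\), with \(|\Theta-\sum_L\E g_L|\preceq\eps^2\), such that the following hold. If the instance is low, every cover satisfies \(\log Z(\tG)\leq N\Theta\). If it is high, some cover satisfies \(\log Z(\tG)\geq N(\Theta+W_0/2)\).
\end{proposition}

\begin{proof}
Put \(\Theta=\Theta_0+\sum_{C\text{ face}}W(C)-(\ell-\nu)W_0\). By (W1), the term of a petal \(C\) in Lemma~\ref{lem:loops}, together with its error, is at most \(-\Lambda W_0\fix(C)\). Hence (W2) and Lemma~\ref{lem:discs} give
\begin{align*}
    \frac{\log Z(\tG)}N
    &\leq\Theta_0+\sum_{C\text{ face}}W(C)-(1-\eta)W_0(\ell-\val)+o(W_0)\\
    &\leq\Theta+\big(\val-\nu+\tfrac1{10}+o(1)\big)W_0.
\end{align*}
This is less than \(\Theta\) for a low instance. For a high instance, take a deranged action with \(\sum_i\fix(u_i)\geq\nu+0.9\). The cover given by Lemma~\ref{lem:discs} has \(\log Z(\tG)/N\geq\Theta+(0.8-o(1))W_0\).
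\end{proof}

\section{The hub method: from covers to degree tables}\label{sec:hubs}

\subsection{Hubs and links}
For a hypergraph \(F\), let \(P(F)\) be the probability that a uniformly random set of vertices is independent. We call the vertices of that set \emph{occupied}.

For \(d_1\leq\cdots\leq d_j\), define \(\kappa(d_1,\ldots,d_j)\) as follows. Start with the function \(1-x_1\cdots x_j\) of independent fair bits, take its \(L^{d_1}\) norm in \(x_1\), then the \(L^{d_2}\) norm in \(x_2\), and so on. We need a standard variant of Finner's inequality \cite{Finner}.

\begin{lemma}\label{lem:holder}
Let \(F\) be a hypergraph, possibly with repeated edges, in which each vertex has an integer label at least its degree. Then \(P(F)\leq\prod_e\kappa(\text{labels of }e)\).
\end{lemma}

\begin{proof}
Integrate out the vertices in increasing order of label. A vertex of label \(d\) occurs in at most \(d\) factors, and H\"older's inequality replaces each of them by its \(L^d\) norm in that variable.
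\end{proof}

A \emph{hub system} on \(\Gamma\) consists of the following data.
\begin{itemize}
\item Each point \(p\) has an integer \(1\leq k_p\leq K\) and a \emph{port label} \(b_p\geq2\). The port labels are distinct.
\item Each line \(L\) has a \emph{hub degree} \(D_L\) with \(K^2<D_L\leq2K^4\). The hub degrees are distinct.
\item Each line \(L\) has a set \(\cT_L\) of multisets of \(r-1\) labels from \(\{1,\ldots,K^2\}\). The label \(b_p\) occurs in \(\cT_L\) only if \(p\in L\).
\end{itemize}
An \emph{\(L\)-link} is an \((r-1)\)-graph with \(D_L\) edges, no isolated vertices and labelled vertices, such that no degree exceeds its label and the labels of each edge form a member of \(\cT_L\). Vertices with port labels are \emph{ports}.

The system also specifies an \emph{ideal} \(L\)-link \(I_L\), with edges of at least two types. For each \(p\in L\) it has exactly \(k_p\) ports labelled \(b_p\), its \emph{group} at \(p\). These have a common degree \(\mu_{pL}\), the \emph{share} of \(L\) at \(p\). Every other vertex of \(I_L\) has degree equal to its label. Let \(\xi_p\) indicate that the group at \(p\) is entirely unoccupied. We require that the conditional probability that \(I_L\) is independent, given the ports, be a function \(g_L\preceq\eps\) of these indicators. A hub system thus defines a network, and \(\E g_L=P(I_L)\).

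We call the system \emph{rigid} if it satisfies four conditions.
\begin{enumerate}[(H1)]
\item Every \(\tau\in\cT_L\) satisfies \(\kappa(\tau)^{D_L}\leq\eps^{0.9}\).
\item There is a \emph{bonus} \(\beta_L\colon\cT_L\to\mathbb R\), extended to links by summing over edges, such that every \(L\)-link \(F\) not isomorphic to \(I_L\) as a labelled hypergraph satisfies
\[
    P(I_L)+\beta_L(I_L)-P(F)-\beta_L(F)\succeq\eps.
\]
\item For each point, \(b_p=\sum_{L\ni p}\mu_{pL}\), and at most one line has share \(1\) at \(p\). We call it the \emph{unit line} of \(p\). If nonnegative integers \(a_L\), not all equal to \(1\), satisfy \(\sum_{L\ni p}a_L\mu_{pL}=b_p\), then \(p\) has a unit line \(L\), and \(a_L\geq2\).
\item If \(p\in L\) and \(k_p>1\), then \(\alpha_{pL}:=\E[g_L\mid\xi_p=1]-\E[g_L\mid\xi_p=0]\succeq\eps\).
\end{enumerate}

Let \(\cD\) be the set of types \(\{D_L\}\cup\tau\) with \(\tau\in\cT_L\). Let \(G\) be an \(r\)-graph with no isolated vertices and with types in \(\cD\). A vertex of degree \(D_L\) is an \emph{\(L\)-hub}, and every edge contains exactly one hub. Label all other vertices by their degrees in \(G\). The link \(F_x=\{e\setminus\{x\}:x\in e\in E(G)\}\) of an \(L\)-hub \(x\) is then an \(L\)-link. We call \(x\) \emph{ideal} if this link is a copy of \(I_L\). If \(X\) is the set of hubs, summing over the occupied hubs gives
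\begin{equation}\label{eq:Z}
    i(G)=2^{v(G)-|X|}Z(G),\qquad Z(G)=\sum_{A\subseteq X}P\Big(\bigcup_{x\in A}F_x\Big).
\end{equation}

Every cover \(\tG\) gives such an \(r\)-graph \(G(\tG)\). Take \(k_p\) ports for each lift of \(p\), and an ideal hub for each lift of \(L\), using the appropriate groups and otherwise new vertices. The degrees are correct by (H3), and \(Z(G(\tG))=Z(\tG)\).

\subsection{Reduction to covers}
Fix a rigid hub system whose network is calibrated, and let \(\Theta\) be given by Proposition~\ref{prop:covers}. Put \(\Theta'=\Theta-\sum_LP(I_L)\), so that \(|\Theta'|\preceq\eps^2\). Let \(N_*(G)\) be the number of hubs belonging to one fixed line. Define
\[
    \Pi(G)=\sum_{p\text{ with a unit line }L}\big(k_p\cdot\#\{L\text{-hubs}\}-\#\{\text{ports labelled }b_p\}\big)
\]
and
\[
    \pi(G)=\sum_L\sum_{L\text{-hubs }x}\big(P(I_L)+\beta_L(I_L)-\beta_L(F_x)\big)+\eps^{1.1}\Pi(G)+\Theta'N_*(G).
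\]
The number of vertices of any given degree is a linear function of the numbers of edges of each type. The same therefore holds for \(\pi(G)\). Note also that \(\pi(G(\tG))=N\Theta\) for a cover of degree \(N\).

\begin{lemma}\label{lem:reduction}
Let \(K\) be large and let \(G\) be as above. Let \(N\geq0\) be the largest number of ideal hubs of \(G\) belonging to one line. Then some cover of degree \(N\) satisfies
\[
    \log Z(G)-\pi(G)\leq\log Z(\tG)-N\Theta.
\]
For \(N=0\), the right side is interpreted as zero.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:kp} to \eqref{eq:Z}. A polymer is a set \(A\) of hubs connected through common link vertices. Its order is \(|A|\), its support consists of these hubs and their link vertices, and its weight is \(P(\bigcup_{x\in A}F_x)\). By Lemma~\ref{lem:holder} and (H1), the weight is at most \(\eps^{0.9|A|}\). All degrees are polynomial in \(K\), so the clusters of order at least two containing a given hub contribute \(\preceq\eps^{1.8}\), and those of order at least three contribute \(\preceq\eps^{2.7}\). We modify \(G\) twice without decreasing \(\log Z-\pi\).

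\smallskip\noindent\emph{Step 1: ideal links.}
Call a port labelled \(b_p\) \emph{sound} if it lies only in ideal links, and in exactly one for each line through \(p\). Let \(t_1\) be the number of nonideal hubs. Let \(t_2\) be the number of unsound ports that lie only in ideal links, and put \(t=t_1+t_2\). There are \(\preceq t\) unsound ports in all.

By (H3), a port that lies only in ideal links lies in at least one link of its unit line, if it has one. If it is unsound, it has a unit line and lies in at least two such links. Hence \(\Pi(G)\geq t_2-2^{O(K)}t_1\). Together with (H2), this gives
\begin{equation}\label{eq:price}
    \pi(G)\geq\sum_{x\in X}P(F_x)+\eps^{1.1}t+\Theta'N_*(G).
\end{equation}

Let \(N_L\) be the number of ideal \(L\)-hubs. For \(p\in L\), the number \(k_pN_L\) differs by \(\preceq t\) from the number of sound ports labelled \(b_p\). As \(\Gamma\) is connected, \(N-N_L\preceq t\) for every \(L\), and \(|N_*(G)-N|\preceq t\).

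Construct \(G_1\) as follows. Keep the ideal hubs, the vertices of their links that are not ports, and the sound ports. Add new ideal hubs until every line has \(N\). At a point \(p\), every line through \(p\) now has the same number of vacant port positions. Fill these with new ports, each taking one position from every line through \(p\). In \(G_1\), all hubs are ideal and all ports are sound, so \(\pi(G_1)=N\Theta\).

The ideal hubs of \(G\) with only sound ports have unchanged links. Each of \(G\) and \(G_1\) has \(\preceq t\) other hubs. Clusters of unchanged hubs have the same weights in both hypergraphs, and the clusters of order one sum to \(\sum_xP(F_x)\). Therefore
\[
    \log Z(G)-\sum_{x\in X}P(F_x)\leq\log Z(G_1)-N\sum_LP(I_L)+2^{O(K)}\eps^{1.8}t.
\]
By \eqref{eq:price} and \(|\Theta'|\preceq\eps^2\), we obtain \(\log Z(G)-\pi(G)\leq\log Z(G_1)-N\Theta\).

\smallskip\noindent\emph{Step 2: aligned groups.}
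In \(G_1\), each line through \(p\) partitions the ports labelled \(b_p\) into \(N\) groups of size \(k_p\). Call a group \emph{aligned} if it belongs to all these partitions. Let \(t'\) count the pairs consisting of a hub and one of its groups that is not aligned. For each \(p\), repartition the ports outside the aligned groups in the same way for all lines through \(p\). The result is \(G(\tG)\) for a cover of degree \(N\), and at most \(t'\) links have changed.

The clusters of order one, and those repeating a single hub twice, contribute the same amount as before. The remaining clusters of order two sum to
\[
    \sum_{\{x,x'\}}\big(P(F_x\cup F_{x'})-P(F_x)P(F_{x'})\big).
\]
Two hubs whose links meet belong to different lines \(L,L'\), because all ports are sound. These lines have only one common point \(p\). If the groups at \(p\) are \(Y\) and \(Y'\), the corresponding term is
\[
    \alpha_{pL}\alpha_{pL'}\,2^{-2k_p}\big(2^{|Y\cap Y'|}-1\big).
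\]
For fixed \(x\) and \(L'\), the sizes \(|Y\cap Y'|\) sum to \(k_p\). The sum of \(2^{|Y\cap Y'|}-1\) equals \(2^{k_p}-1\) if \(Y\) is a group of \(L'\), and is at most \(2^{k_p}-2\) otherwise. By (H4), the repartition increases the terms of order two by \(\succeq\eps^2t'\). It changes those of higher order by \(\preceq\eps^{2.7}t'\). Thus \(Z(G_1)\leq Z(\tG)\).
\end{proof}

\begin{proposition}\label{prop:table}
Fix \(r\). Suppose that for every instance one can compute, for all large \(K\), a rigid hub system with a calibrated network. Then Theorem~\ref{thm:main} holds for \(r\).
\end{proposition}

\begin{proof}
The quantity \((v(G)-|X|)\log2+\pi(G)\) is linear in the numbers of edges of each type. Write it as \(\sum_e\log w^*(\tau(e))\), where the real numbers \(w^*(\tau)\) can be computed to any precision. By \eqref{eq:Z},
\[
    \log i(G)-\sum_e\log w^*(\tau(e))=\log Z(G)-\pi(G).
\]
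Choose rational weights \(w\) with \(0\leq\log(w/w^*)<W_0/(2\sum_LD_L)\).

If the instance is low, Lemma~\ref{lem:reduction} and Proposition~\ref{prop:covers} show that \((\cD,w)\) is valid. If it is high, some \(G(\tG)\) has \(\log Z-\pi\geq NW_0/2\). This hypergraph has \(N\sum_LD_L\) edges, so it violates \eqref{eq:valid}. A decision procedure for validity would now contradict Lemma~\ref{lem:words}.

Finally, a hypergraph with only one edge type has no ideal hubs, so Lemma~\ref{lem:reduction} applies with \(N=0\). Every single-type restriction of the table is therefore valid, whatever the instance.
\end{proof}

\section{Sunflower links: uniformity at least four}\label{sec:four}

We first choose the numbers that will serve as shares. Number the lines of \(\Gamma\) as \(L_1,\ldots,L_h\), and put
\[
    m_{L_i}=2\big(M+(h+1)^i\big),
\]
where \(M\geq(h+1)^{h+2}\) is large in terms of \(r\) and \(\eta\). For any set \(\mathcal L\) of lines and nonnegative integers \(a_L\),
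\begin{equation}\label{eq:unique}
    \sum_La_Lm_L=\sum_{L\in\mathcal L}m_L\quad\Longrightarrow\quad a_L=\mathbf 1_{L\in\mathcal L}\text{ for every }L.
\end{equation}
Indeed, the size of \(M\) forces \(\sum_La_L=|\mathcal L|\leq h\), and we may then compare digits in base \(h+1\). Since each \(m_L\) is even, (H3) holds at any point where every line \(L\) has share \(m_L\), except possibly for one line of share \(1\).

Our first link consists of many stars, which serve to make the hub unlikely to be occupied, and a small remainder. Let \(r\geq3\). Let \(L\) be a line with \(|L|\leq r-1\), and suppose that \(k_p=1\) and \(b_p\leq K\) for all \(p\in L\). Let \(1\leq\mu\leq\min_{p\in L}b_p\) be independent of \(K\), with \(\mu=1\) if \(|L|=r-1\). Choose \(n\) with \(K^2-2K\leq n\leq K^2\), and put \(D_L=nK^2+\mu\).

The set \(\cT_L\) has two members. The \emph{ballast} type is \(\{K^2,1,\ldots,1\}\). The \emph{special} type consists of the labels \(b_p\), \(p\in L\), padded with ones. The ideal \emph{sunflower link} has \(n\) disjoint ballast stars of \(K^2\) edges each, and \(\mu\) special edges through the same \(|L|\) ports.

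A ballast star with \(t\) edges is independent with probability \(\frac12(1+\theta^t)\), where \(\theta=1-2^{-(r-2)}\). Hence
\begin{equation}\label{eq:sunflower}
    g_L=B_L\Big(1-\big(1-(1-2^{|L|-r+1})^\mu\big)\prod_{p\in L}(1-\xi_p)\Big),
    \qquad B_L=(1+o(1))2^{-n}.
\end{equation}

\begin{lemma}\label{lem:sunflower}
The sunflower link satisfies \textup{(H1)} and \textup{(H2)}.
\end{lemma}

\begin{proof}
For the ballast type, \(\kappa^{K^2}=\frac12(1+\theta^{K^2})\). For the special type, \(\kappa\leq(1-2^{-(r-1)})^{1/K}\), by monotonicity of norms. This gives (H1).

Let \(\psi\) be the probability that the \(\mu\) special edges of \(I_L\) are independent. We claim that any \(\mu\) edges of an \(L\)-link are independent with probability at most \(\psi\), and that for \(\mu\geq2\) equality requires them to be special edges through the same ports. For \(\mu=1\) this is trivial. Otherwise, let \(f_e\) be the probability that \(e\) is not fully occupied, given its vertices of label greater than one. The probability in question is
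\[
    \E\prod_ef_e\leq\prod_e(\E f_e^\mu)^{1/\mu}.
\]
For a special edge, \(\E f_e^\mu=\psi\). For a ballast edge, \(f_e\) is distributed as a nontrivial conditional expectation of the special function, so \(\E f_e^\mu<\psi\). The claim follows from the equality case of H\"older's inequality.

Adding a new edge to a uniform hypergraph strictly decreases \(P\), and there are only finitely many configurations of \(\mu\) or \(\mu+1\) edges. Hence, for some constant \(c>0\), every set of at least \(\mu\) edges has \(P\leq\psi-c\), unless it has exactly \(\mu\) edges and is one of the equality cases.

Give each special edge the bonus \(2^{-n}K^{-5}\). The total bonus of any link is \(o(2^{-n})\). Let \(F\) be an \(L\)-link, and call a ballast star \emph{large} if it has at least \(K\) edges. Suppose first that there are only \(j<n\) large stars. The rest of \(F\) has at least \((n-j)K^2\) edges and maximum degree at most \(K\). It contains a matching of size at least \((n-j)K/r\), so
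\[
    P(F)\leq(1+o(1))2^{-j}\big(1-2^{-(r-1)}\big)^{(n-j)K/r}=o(2^{-n}).
\]
Otherwise, remove \(n\) large stars. At least \(\mu\) edges remain, with equality only if all removed stars have \(K^2\) edges. Thus \(P(F)\leq(\psi-c+o(1))2^{-n}\), unless \(F\) is ideal, or \(\mu=1\) and \(F\) consists of \(n\) full stars and one further ballast edge. In this last case \(P(F)=P(I_L)\), and \(F\) loses the bonus \(2^{-n}K^{-5}\). This proves (H2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for \(r\geq4\)]
Put \(k_p=1\) at every point, and use sunflower links throughout. On a line of size two take \(\mu=m_L\) and \(n=K^2\). On the lines of size three take \(\mu=1\) and distinct values of \(n\) in \([K^2-2K,K^2-K]\). The hub degrees are then distinct.

Let \(b_p\) be the sum of the shares at \(p\). Each point lies on at least one line of size two and at most one of size three, and no two points lie on the same set of lines of size two. By \eqref{eq:unique}, the port labels are distinct and (H3) holds. Condition (H4) is vacuous, so the system is rigid by Lemma~\ref{lem:sunflower}.

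By \eqref{eq:sunflower}, a line of size two has coupling
\[
    -(1+o(1))\frac\eps4\big(1-(1-2^{3-r})^{m_L}\big).
\]
All couplings in a line of size three equal \(-2^{1-r}B_L\), which is less than \(-\eps\). Every coupling is negative, so petals have negative weight and faces have positive weight. Central faces use only lines of size two. For large \(M\), the network is therefore calibrated with \(W_0=(\eps/4)^{12}\). Proposition~\ref{prop:table} completes the proof.
\end{proof}

\section{Block links for the case \texorpdfstring{\(r=3\)}{r=3}}\label{sec:three}

For \(r=3\) the links are graphs. The remainder of a sunflower link is then a single edge, which provides neither large shares nor three ports. We use complete bipartite graphs instead, with a whole side playing the role of one point.

\subsection{The links}
Call \(z_s\) and \(z'_s\) \emph{single points}, and all other points \emph{group points}. To each point \(p\) other than the \(z_s\), assign a number \(\delta_p\) equal to twice a prime larger than all \(m_L\). Choose these primes distinct, and give the smallest ones to the points \(s^*\) and \(z'_s\). Put \(\delta_{z_s}=\delta_{s^*}\). At a group point set \(k_p=K-\delta_p\). At a single point set \(k_p=1\) and \(b_p=K-\delta_p+1\).

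We use three kinds of components.
\begin{itemize}
\item A \emph{ballast star} has a centre labelled \(K\) and \(K\) leaves labelled \(1\).
\item A \emph{block} at a group point \(p\in L\) is the complete bipartite graph between \(m_L\) centres labelled \(K-\delta_p\) and the \(k_p\) ports of the group.
\item A \emph{short star} at a single point \(p\) has the port as its centre and has \(K-\delta_p\) leaves, one fewer than its label allows.
\end{itemize}
The ideal links are as follows.
\begin{enumerate}[(a)]
\item For a line \(L=\{p,p'\}\) of two group points, take \(n_L=K^2+(\delta_p+\delta_{p'})/2\) ballast stars and a block at each point.
\item For \(L=\{y_s,s^*,z_s\}\), take \(n_L\) ballast stars, a block at \(y_s\), and a short star at \(z_s\) whose leaves form the group at \(s^*\).
\item For \(L=\{z'_s,s''\}\), take \(n_L\) ballast stars, a block at \(s''\), and a short star at \(z'_s\) whose leaves are labelled \(1\).
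\item For \(L=\{z_s,z'_s\}\), take the sunflower link with \(\mu=1\) and \(n=n_L\).
\end{enumerate}
In cases (a)--(c), let \(D_L\) be the number of edges of \(I_L\), and let \(\cT_L\) consist of the three types occurring in it. At a group point, let \(b_p\) be the sum of the shares. It does not depend on \(K\).

In case (a), \(D_L=K^3+(x+y)K-xy\), where \(x=(\delta_p+\delta_{p'})/2\) is larger than \(y=2m_L\). For large \(K\) this number determines \(y\), and hence \(L\). In the other cases choose \(n_L\in[K^2-2K,K^2-K]\) so that all hub degrees are distinct.

At a group point each line \(L\) has share \(m_L\), except that the line (b) has share \(1\) at \(s^*\). As before, \eqref{eq:unique} shows that these port labels are distinct and satisfy (H3). At a single point the two shares are \(b_p-1\) and \(1\), so (H3) holds there too. The labels of single points are distinct, and by parity they differ from \(K\) and from the labels of block centres.

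\begin{lemma}\label{lem:blocks}
The links \textup{(a)--(c)} satisfy \textup{(H1)} and \textup{(H2)}.
\end{lemma}

\begin{proof}
Every edge of an \(L\)-link joins a \emph{centre}, with label between \(K-O(1)\) and \(K\), to a \emph{leaf}, with label at most a constant \(b\). For a centre of label \(d\), we have \(\kappa^d\leq\frac12(1+2^{-d/b})\). Since \(D_L=(1+o(1))K^3\), condition (H1) follows.

Let \(j\) be the number of centres of \(I_L\), and put \(a=2^{-j}\), so that \(a\succeq\eps\). Write \(D_L=jK-\Delta\), where \(\Delta\) is a positive constant. Every \(L\)-link \(F\) has at least \(j\) centres. H\"older's inequality with exponent \(b\) at each leaf gives
\begin{equation}\label{eq:centres}
    P(F)\leq\prod_{\text{centres }z}\tfrac12\big(1+2^{-\deg(z)/b}\big).
\end{equation}
Each factor is at most \(1-c\), for a constant \(c>0\).

Suppose that \(F\) has more than \(j\) centres. If at least \(j\) of them have degree at least \(\sqrt K\), then \(P(F)\leq(1-c+o(1))a\). If only \(j'<j\) do, there are at least \((j-j')\sqrt K/2\) other centres, and \(P(F)=o(a)\). The bonuses defined below total \(o(a)\) on any link, while \(P(I_L)\geq a\). So (H2) holds for these links.

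We may now assume that \(F\) has exactly \(j\) centres. Their \emph{deficiencies} \(K-\deg(z)\) sum to \(\Delta\), and \eqref{eq:centres} gives
\begin{equation}\label{eq:flat}
    a\leq P(F)\leq a\big(1+2^{-\Omega(K)}\big).
\end{equation}
Edges of different types lie in different components of \(F\). We also use the following observation. A bipartite graph with \(m\) centres, each of degree \(k\), has
\begin{equation}\label{eq:block}
    P=2^{-m}\sum_{A\subseteq\{\text{centres}\}}2^{-|N(A)|}\leq2^{-m}\big(1+(2^m-1)2^{-k}\big),
\end{equation}
where \(N(A)\) is the neighbourhood of \(A\). Equality holds for a block. If the neighbourhoods are not all equal, the left side is smaller by at least \(2^{-m-k-1}\).

\smallskip\noindent\emph{Case \textup{(a)}.}
Give each edge at a centre of label \(K-\delta\) the bonus \(aK^{-5}\delta/(K-\delta)\), where \(\delta=0\) for ballast. In units of \(aK^{-5}\), a centre collects at most \(\delta\). Its deficiency is \(\delta\) if its degree equals its label, and is at least \(\delta+1\) otherwise. Hence the total bonus is \(\Delta\) units if all degrees of centres equal their labels, and at most \(\Delta-1\) units otherwise. By \eqref{eq:flat}, we need only consider the first possibility.

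The numbers \(q,q'\) of centres labelled \(K-\delta_p\) and \(K-\delta_{p'}\) then satisfy
\[
    q\delta_p+q'\delta_{p'}=\Delta=m_L(\delta_p+\delta_{p'}).
\]
Since \(\delta_p/2\) and \(\delta_{p'}/2\) are distinct primes larger than \(m_L\), we have \(q=q'=m_L\). By \eqref{eq:block}, either \(F\) is ideal or \(P(F)\leq P(I_L)-a2^{-K-1}\).

\smallskip\noindent\emph{Cases \textup{(b)} and \textup{(c)}.}
Let \(K-\delta\) be the label of the block centres, and let \(K-\rho\) be the size of the short star. Then \(\Delta=m_L\delta+\rho\) and \(3\leq\rho<\delta\). Give each edge of the block type the bonus \(aK^{-5}\), each edge of the short-star type the bonus \(a2^{-2K}\), and ballast edges no bonus.

There are at most \(m_L\) centres labelled \(K-\delta\). Unless there are exactly \(m_L\), all of full degree, \(F\) has fewer edges of the block type than \(I_L\). It then loses a bonus of at least \(aK^{-5}\), which suffices by \eqref{eq:flat}.

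In the remaining case the other centres have total deficiency \(\rho\). A centre labelled \(K-\rho+1\) has deficiency at least \(\rho-1\), so there is at most one. The other centres therefore span disjoint stars. For \(x,y\geq1\),
\[
    (1+2^{-K})(1+2^{x+y-K})-(1+2^{x-K})(1+2^{y-K})=2^{-K}(2^x-1)(2^y-1)\geq2^{-K}.
\]
Together with \eqref{eq:block}, this gives \(P(F)\leq P(I_L)-a2^{-K-1}\), unless the block is complete and one star carries all of the deficiency \(\rho\). This loss exceeds any possible short-star bonus by \(\succeq\eps\). Finally, if the block is complete and one star carries the deficiency, then \(P(F)=P(I_L)\). Either that star has the short-star type and \(F\) is ideal, or it has the ballast type and \(F\) loses a bonus of at least \(a2^{-2K}\).
\end{proof}

\subsection{Verification of the couplings}

\begin{proof}[Proof of Theorem~\ref{thm:main} for \(r=3\)]
Put \(f_L(\xi)=2^{-m_L}+(1-2^{-m_L})\xi\). This is the conditional probability that a block is independent. In the four cases, \(g_L\) equals the ballast factor \((1+o(1))2^{-n_L}\) times
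\begin{align*}
    \text{(a)}\quad&f_L(\xi_p)f_L(\xi_{p'}),\\
    \text{(b)}\quad&f_L(\xi_{y_s})\big(1-(1-\xi_{z_s})(1-\xi_{s^*})\big),\\
    \text{(c)}\quad&f_L(\xi_{s''})\big(\xi_{z'_s}+(1-\xi_{z'_s})2^{-(K-\delta_{z'_s})}\big),\\
    \text{(d)}\quad&1-(1-\xi_{z_s})(1-\xi_{z'_s}).
\end{align*}
These formulas give \(g_L\preceq\eps\) and (H4). With Lemmas~\ref{lem:sunflower} and~\ref{lem:blocks}, the system is rigid.

The coupling \(J_L(p,p')\) is the mean of the mixed derivative of \(g_L\) in \(\xi_p\) and \(\xi_{p'}\), multiplied by the standard deviations of these two variables. In case (a), our choice of \(n_L\) gives
\[
    J_L(p,p')=(1+o(1))(1-2^{-m_L})^2\,2^{-n_L-(k_p+k_{p'})/2}=(1+o(1))(1-2^{-m_L})^2\,2^{-K}\eps.
\]
In the other cases the ballast factor is at least \(2^K\eps\), and every coupling has absolute value \(\Omega(\eps)\). The couplings of \(\{s^*,z_s\}\) and \(\{z_s,z'_s\}\) are negative. All others are positive.

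A face crosses a junction either between \(s'\) and \(s^*\), using neither negative coupling, or between \(s^*\) and \(s''\), using both. So every face has positive weight. A petal crosses the line (b) from \(y_s\) to \(z_s\), and uses only the negative coupling of \(\{z_s,z'_s\}\). It therefore has negative weight. Central faces use only lines of kind (a). For large \(M\), the network is calibrated with \(W_0=(2^{-K}\eps)^{12}\), and Proposition~\ref{prop:table} applies.
\end{proof}

\section{Concluding remarks}

Lemma~\ref{lem:holder} gives a valid bound for every set of types, with real weights \(2^{\sum_i1/d_i}\kappa(d_1,\ldots,d_r)\). It is sharp when \(d_1=1\) and each degree divides the next: take the root-to-leaf paths of a rooted tree with branching numbers \(d_r/d_{r-1},\ldots,d_2/d_1\). Our tables exploit the failure of such divisibility.

The tables have many types and large degrees. We do not know whether the optimal weight of a single type is computable, even for \(r=3\), or whether validity is decidable when the degrees are bounded. Theorem~\ref{thm:main} says nothing about the coefficientwise conjecture of \cite{STZ}, which concerns regular hypergraphs.

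\end{document}
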